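\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\BB}{\mathbb B}
\newcommand{\Lob}{\mathcal L_{\mathrm{ob}}}
\newcommand{\Loc}{\mathcal L_{\mathrm{oc}}}
\newcommand{\Eoc}{E^{\sim}_{\mathrm{oc}}}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Orth}{Orth}

\begin{document}

\title[Convergence structures on ideals of operators]{Uniform and strong convergence structures on ideals of order bounded operators}
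\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For order bounded operators into a Dedekind complete vector lattice, order convergence, unbounded order convergence, and convergence in the Hausdorff uo-Lebesgue topology each have a uniform and a strong version. Deng and de Jeu showed that just one of the six implications between corresponding versions holds in general, whereas five hold for orthomorphisms. For each implication, we determine all ideals of operators on which it holds. The resulting classes of ideals form a chain.

We also show that uniform and strong order convergence agree for the order bounded nets in an ideal precisely when the ideal lies in the band generated by the lattice homomorphisms. As an application, we characterise the Dedekind complete vector lattices whose orthomorphisms satisfy all six implications.
\end{abstract}

\maketitle

\section{Introduction and overview}

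\noindent Let $E$ be a vector lattice, let $F$ be a Dedekind complete vector lattice, and let $\I$ be an ideal of the vector lattice $\Lob(E,F)$ of order bounded operators. A net in $\I$ can converge in the vector lattice $\I$, or it can converge in $F$ at every point of $E$. Following Deng and de Jeu \cite{DJ1}, we call these two modes \emph{uniform} and \emph{strong}. Both make sense for order convergence and for unbounded order (uo-) convergence. They also make sense for convergence in the Hausdorff uo-Lebesgue topology $\widehat\tau$, provided that $F$ has such a topology. This gives three pairs of convergence structures, and six implications to consider.

It is shown in \cite{DJ1} that uniform order convergence always implies strong order convergence, and that each of the other five implications can fail. For the orthomorphisms $\Orth(E)$ on a Dedekind complete vector lattice, the main results of that paper \cite[Theorems~9.4, 9.7, and~9.10]{DJ1} state that uniform and strong convergence agree, with one exception: a strongly order convergent net without an order bound need not be order convergent. The sequel \cite{DJ2} tabulates the mixed implications, again for $\Lob(E)$ and $\Orth(E)$.

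Necessary and sufficient conditions appear to be known only for functionals, where the subject goes back to Wickstead \cite{W1}. For a Banach lattice $E$, Gao \cite[Theorem~3.4]{G} proved that weak$^\ast$ convergence in $E^\ast$ implies uo-convergence if and only if $E$ is atomic with an order continuous norm. Order bounded weak$^\ast$ null sequences are related to the atomicity of $E^\ast$ by a result of Chen and Wickstead, for which we refer to \cite[Section~3]{G}. Gao, Leung, and Xanthos \cite[Proposition~2.2]{GLX} showed that a uo-continuous functional is a finite linear combination of coordinate functionals of atoms.

In the present paper, we find necessary and sufficient conditions for arbitrary $E$, $F$, and $\I$. Two of them are stated in terms of the \emph{local evaluations} $S\mapsto PSx$ from $\I$ into $F$, where $x\in E^+$ and $P$ is a band projection on $F$. The precise terminology is in Definition~\ref{def:types}, and the results are as follows.
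\begin{enumerate}
\item For order bounded nets, strong order convergence implies uniform order convergence if and only if $\I$ lies in the band generated by the lattice homomorphisms (\emph{atomic type}; Theorem~\ref{thm:atomic}).
\item For uo-convergence, and likewise for $\widehat\tau$, strong convergence implies uniform convergence if and only if those local evaluations that are lattice homomorphisms separate the points of $\I$ (\emph{discrete type}; Theorem~\ref{thm:discrete}).
\item For uo-convergence, and likewise for $\widehat\tau$, uniform convergence implies strong convergence if and only if the evaluation at each $x\in E^+$ is locally a finite sum of lattice homomorphisms (\emph{locally finite type}; Theorem~\ref{thm:lf}).
\item For arbitrary nets, strong order convergence implies uniform order convergence if and only if, at each point of the Stone space of $F$, order boundedness in $\I$ can be tested on finitely many vectors (\emph{finitely controlled}; Theorem~\ref{thm:fc}).
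\end{enumerate}
We shall see that
\[
\text{finitely controlled}\Rightarrow\text{locally finite type}\Rightarrow\text{discrete type}\Rightarrow\text{atomic type},
\]
and that no arrow can be reversed. Thus the implication in (3) forces its own converse, and the one in (4) forces all others. On $\Orth(E)$, the evaluations at positive vectors are lattice homomorphisms, so the agreement of uniform and strong convergence in \cite{DJ1} is a special case of (1)--(3). Part~(4) settles the remaining implication for $\Orth(E)$. We do not classify the ideals on which the implications hold merely for all sequences; for orthomorphisms, that question is answered by \cite[Theorem~9.5]{DJ1}.

Our guiding idea is to treat operators into $F$ as if they were functionals, with the band projections on $F$ as truth values. It comes from Boolean valued analysis (see \cite{KK}), although we use no results from that theory.

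\smallskip
The material is arranged in the following way.
\smallskip

Section~\ref{sec:prelim} fixes the notation and defines the four classes of ideals.

In Section~\ref{sec:diffuse}, we show that every diffuse positive operator is the common modulus of the terms of a strongly order null sequence. Section~\ref{sec:bounded} uses this to treat order bounded nets.

Section~\ref{sec:uo} deals with uo-convergence and $\widehat\tau$-convergence simultaneously, and Section~\ref{sec:order} with order convergence of arbitrary nets.

In Section~\ref{sec:appl}, the results are applied to orthomorphisms and to order continuous operators. We also show there that the results on $\Orth(E)$ break down without Dedekind completeness.

\section{Preliminaries}\label{sec:prelim}

\noindent Vector lattices are real and Archimedean, and \cite{AB} is our reference for their basic theory. Throughout, $E$, $F$, and $\I$ are as in the introduction. Order boundedness and convergence in $\I$ refer to the Dedekind complete vector lattice $\I$ itself.

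Nets are indexed by directed pre-ordered sets. Given a decreasing net $(A_\beta)$ of non-empty sets, the net \emph{running through} the $A_\beta$ is $(\beta,a)\mapsto a$, where $a\in A_\beta$ and the pairs are pre-ordered by their first coordinate. Its tails are the sets $A_\beta$.

A net $(g_\alpha)$ in a vector lattice $G$ is \emph{order null} if there is a net $y_\beta\downarrow0$ such that each $y_\beta$ dominates a tail of $(\abs{g_\alpha})$. It is \emph{uo-null} if $(\abs{g_\alpha}\wedge u)$ is order null for all $u\in G^+$. A \emph{uo-Lebesgue topology} is a locally solid linear topology in which uo-null nets tend to zero. We use the following known facts.
\begin{itemize}
\item There is at most one Hausdorff uo-Lebesgue topology $\widehat\tau$ on $G$. A net $(g_\alpha)$ is $\widehat\tau$-null as soon as $(\abs{g_\alpha}\wedge u)$ is $\widehat\tau$-null for all $u\in G^+$; see \cite[Theorems~5.5 and~5.9]{T}.
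\item A net in a regular vector sublattice of $G$ is uo-null there if and only if it is uo-null in $G$ \cite[Theorem~3.2]{GTX}. The restriction of $\widehat\tau$ to such a sublattice is its Hausdorff uo-Lebesgue topology \cite[Proposition~5.12]{T}.
\item If $F$ has a Hausdorff uo-Lebesgue topology, then so does $\I$ \cite[Corollary~4.5]{DJ1}.
\end{itemize}

\emph{The letter $\eta$ stands for either uo or $\widehat\tau$. All statements hold for both choices, the second being allowed when the vector lattices concerned have such a topology.} A net $(S_\alpha)$ in $\I$ is \emph{strongly $\eta$-null} if $(S_\alpha x)$ is $\eta$-null in $F$ for all $x\in E$. Strongly order null nets are defined in the same way.

The next lemma is of a standard nature; compare \cite{B}.

\begin{lemma}\label{lem:eta}
Let $(g_\alpha)$ be a net in a Dedekind complete vector lattice $G$.
\begin{enumerate}
\item If $y_\beta\downarrow0$, and $((\abs{g_\alpha}-y_\beta)^+)_\alpha$ is $\eta$-null for each $\beta$, then $(g_\alpha)$ is $\eta$-null.
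\item Let $(\phi_j)$ be a family of order continuous lattice homomorphisms from $G$ into $F$. If $(g_\alpha)$ is $\eta$-null, then so is each $(\phi_jg_\alpha)_\alpha$. The converse holds when the $\phi_j$ separate the points of $G$.
\item Let $(g_\alpha)$ be $\eta$-null, and let $u\in G^+$. Suppose that the solid hull of each tail contains an upward directed set of positive elements with supremum $u$. Then $u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For uo-convergence, part~(1) holds because $\limsup_\alpha(\abs{g_\alpha}\wedge u)\le y_\beta$ for all $u\in G^+$ and all $\beta$. For $\widehat\tau$, it holds because $(y_\beta)$ is $\widehat\tau$-null.

For part~(2), let $C_j$ be the band projection onto the disjoint complement of the band $\ker\phi_j$. Since $\phi_j$ maps $C_jG$ isomorphically onto a regular vector sublattice of $F$, the net $(\phi_jg_\alpha)$ is $\eta$-null if and only if $(C_jg_\alpha)$ is. This gives the first statement. If the $\phi_j$ separate points, then the finite suprema $C$ of the $C_j$ increase to the identity $I$. For $u\in G^+$, we have $\abs{g_\alpha}\wedge u\le C\abs{g_\alpha}+(I-C)u$. Hence the converse follows from part~(1).

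In part~(3), every tail of $(\abs{g_\alpha}\wedge u)$ has supremum $u$, which settles the case of uo-convergence. In the other case, every closed solid $\widehat\tau$-neighbourhood of zero contains a tail, and therefore contains $u$.
\end{proof}

We let $\BB$ be the Boolean algebra of band projections on $F$. For an element or a subset $A$ of $F$, the projection onto the band generated by $A$ is denoted by $[A]$. The centre $\Z(F)$ is the commutative algebra of all operators $\pi$ on $F$ with $-\lambda I\le\pi\le\lambda I$ for some $\lambda\ge0$. As then $\abs{\pi S}\le\lambda\abs S$, every ideal of $\Lob(E,F)$ is a $\Z(F)$-module. For $P\in\BB$, the map $S\mapsto PS$ is a band projection. For $u,v\in F$, we have the following.
\begin{itemize}
\item[(Z1)] If $\abs u\le\abs v$, then $u=\pi v$ for some $\pi\in\Z(F)$ with $\abs\pi\le I$.
\item[(Z2)] If $0\ne P\le[v]$ in $\BB$, then there are $0\ne Q\le P$ in $\BB$ and $\pi\in Q\Z(F)$ with $Qu=\pi v$.
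\end{itemize}
For (Z1), see \cite[Theorem~2.49]{AB} and its proof. To deduce (Z2), take $Q=P[(n\abs v-\abs u)^+]$ with $n$ so large that $Q\neq0$.

For a positive operator $T\colon E\to F$ and $x\in E^+$, the formula $T_xz=\sup_nT(z\wedge nx)$, where $z\in E^+$, defines an operator with $0\le T_x\le T$. It has these familiar properties.
\begin{itemize}
\item[(C1)] $T_x$ agrees with $T$ on the ideal generated by $x$, and vanishes on $\{x\}^{\mathrm d}$.
\item[(C2)] If $0<S\le T_x$, then $Sx\ne0$.
\item[(C3)] $T_x$ is a component of $T$, $(T_x)_x=T_x$, and $T_a\perp T_b$ when $a\wedge b=0$.
\end{itemize}
Indeed, if $0\le S\le T_x$ and $Sx=0$, then $Sz\le T_xz-T(z\wedge nx)\downarrow0$ for $z\in E^+$. This proves (C2). It also shows that $T_x$ is the projection of $T$ onto the band $\{S:\abs Sx=0\}^{\mathrm d}$, and (C3) follows.

For a lattice homomorphism $H\colon E\to F$, let $\Pi_H$ be the projection of $\Lob(E,F)$ onto the band generated by $H$. If $S$ is in this band and $x\in E^+$, then $\abs Sx=\sup_n(\abs S\wedge nH)x$ is in the band generated by $Hx$. Hence $S$ preserves disjointness, so that
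\begin{equation}\label{eq:modulus}
\abs{Sx}=\abs S\abs x\qquad(x\in E)
\end{equation}
by \cite[Theorem~2.40]{AB}. Consequently, \emph{for $x\in E^+$, the map $S\mapsto(\Pi_HS)x$ is an order continuous lattice homomorphism from $\I$ into $F$.}

For $P\in\BB$ and $x\in E^+$, we define $\ev_{P,x}\colon\I\to F$ by $\ev_{P,x}(S)=PSx$. This map is positive and order continuous; see \cite[Lemma~4.1]{DJ1}. For a finite subset $\Phi$ of $E$ and $y\in F^+$, we set
\[
V(\Phi,y)\coloneqq\{\,S\in\I:\abs{Sx}\le y\text{ for all }x\in\Phi\,\},
\]
and we write $V(x,y)$ for $V(\{x\},y)$. The net running through the subspaces $V(\Phi,0)$ is strongly order null.

\begin{definition}\label{def:types}
The ideal $\I$ is
\begin{enumerate}
\item \emph{of atomic type} if every non-zero element of $\I^+$ dominates a non-zero lattice homomorphism, that is, if $\I$ lies in the band generated by the lattice homomorphisms;
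\item \emph{of discrete type} if those maps $\ev_{P,x}$ that are lattice homomorphisms separate the points of $\I$;
\item \emph{of locally finite type} if, for all $x\in E^+$ and $0\ne P\in\BB$, there is $0\ne Q\le P$ in $\BB$ such that $\ev_{Q,x}$ is a finite sum of lattice homomorphisms from $\I$ into $F$;
\item \emph{finitely controlled} if, for every ultrafilter $\U$ in $\BB$, there is a finite subset $\Phi$ of $E$ such that, for each $y\in F^+$, the set $PV(\Phi,y)$ is order bounded for some $P\in\U$.
\end{enumerate}
\end{definition}

An ideal of atomic type need not have any atoms, as $\Orth(\mathrm L_1[0,1])$ shows.

\section{Diffuse operators}\label{sec:diffuse}

\noindent A positive operator is \emph{diffuse} if it dominates no non-zero lattice homomorphism; see \cite{HP} for a study of these operators. In this section, we construct a Rademacher sequence from the components of a diffuse operator. Similar trees of components, formed in the domain of the operator, are common in the theory of narrow operators \cite{MMP}.

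We need a preparatory result. It is the operator form of Maharam's lemma on relatively atomless measure algebras (see \cite[331B]{F}), and it is proved by the same exhaustion argument.

\begin{lemma}\label{lem:range}
Let $T$ be diffuse, let $x\in E^+$, and let $0\le y\le Tx$. Then $Cx=y$ for some component $C$ of $T$.
\end{lemma}

\begin{proof}
We first show that a diffuse $D$ with $Dx\ne0$ has a component $D'$ with $0<D'x\le\frac12Dx$. Since $D_x$ is not a lattice homomorphism, there are $a,b\in E^+$ with $a\wedge b=0$ and $D_xa\wedge D_xb>0$. As $D(a\wedge nx)=D_a(a\wedge nx)\le nD_ax$, the element $D_xa$ lies in the band generated by $D_ax$. The same holds for $b$, so $u\coloneqq D_ax\wedge D_bx>0$. Set $P\coloneqq[(D_ax-D_bx)^+]$ and $D'\coloneqq PD_b+(I-P)D_a$. Then $D'x=u$. By (C3), $D'$ is a component of $D$, and $2u\le D_ax+D_bx\le Dx$.

By Zorn's lemma, there is a maximal component $C$ of $T$ with $Cx\le y$. Suppose that $v\coloneqq y-Cx>0$. By (Z2), there are $0\ne Q\le[v]$ and $n\geq 1$ such that $D\coloneqq Q(T-C)$ satisfies $Dx\le2^nv$. Also $Dx\ge Qv>0$. Applying the first paragraph $n$ times, we obtain a component $C'$ of $T-C$ with $0<C'x\le v$. Then $C+C'$ contradicts the maximality of $C$.
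\end{proof}

\begin{proposition}\label{prop:rademacher}
Let $T$ be diffuse. There is a strongly order null sequence $(R_n)$ in $\Lob(E,F)$ such that $\abs{R_n}=T$ for all $n$.
\end{proposition}

\begin{proof}
Suppose first that $T=T_x$ for some $x\in E^+$. Starting from $C_\emptyset=T$, we use Lemma~\ref{lem:range} to choose components $C_s$ of $T$, for $s\in\{-1,1\}^n$ and $n\geq 0$, such that $C_sx=2^{-n}Tx$ and $C_s$ is the disjoint sum of $C_{(s,-1)}$ and $C_{(s,1)}$. For $n\geq1$, set
\[
R_n\coloneqq\sum_{s\in\{-1,1\}^n}s_nC_s .
\]
Then $\abs{R_n}=T$. For $n_1<\dots<n_m=N$ and signs $\epsilon_1,\dots,\epsilon_m$, the Cauchy--Schwarz inequality gives
\[
\Bigl|\sum_{i=1}^m\epsilon_iR_{n_i}\Bigr|x=2^{-N}\sum_{s\in\{-1,1\}^N}\Bigl|\sum_{i=1}^m\epsilon_is_{n_i}\Bigr|\,Tx\le\sqrt m\,Tx.
\]
Let $0\le z\le x$. Taking the supremum over the signs, we find that
\[
\abs{R_{n_1}z}+\dots+\abs{R_{n_m}z}\le\sqrt m\,Tx.
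\]
Set $w\coloneqq\limsup_n\abs{R_nz}$. On taking the supremum over all $n_m>n_{m-1}$, we see that the last term on the left can be replaced with $w$. Repeating this yields $mw\le\sqrt m\,Tx$ for all $m$, so $w=0$. For arbitrary $z\in E^+$, it follows that
\[
\limsup_n\abs{R_nz}\le T(z-z\wedge kx)
\]
for all $k$. The right hand side decreases to zero because $T=T_x$. Thus $(R_n)$ is strongly order null.

In general, take a maximal disjoint family $(T^j)$ of non-zero components of $T$, each satisfying $T^j=(T^j)_{x_j}$ for some $x_j\in E^+$. Its supremum is $T$, since a non-zero remainder $D$ would have a non-zero component $D_x$. Choose $(R^j_n)_n$ for $T^j$ as above, and set $R_n\coloneqq\sup_j(R_n^j)^+-\sup_j(R_n^j)^-$. Then $\abs{R_n}=T$, and $\abs{R_n-\sum_{j\in J}R_n^j}=T-\sum_{j\in J}T^j$ for every finite set $J$. Hence, for $z\in E^+$,
\[
\limsup_n\abs{R_nz}\le\inf_J\Bigl(T-\sum_{j\in J}T^j\Bigr)z=0.\qedhere
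\]
\end{proof}

\section{Comparing uniform and strong convergence on order intervals}\label{sec:bounded}

\noindent We can now prove our first characterisation. Since the nets in it are order bounded, the case where $\eta$ is uo is a statement about order convergence.

\begin{theorem}\label{thm:atomic}
For an ideal $\I$ of $\Lob(E,F)$, the following are equivalent:
\begin{enumerate}
\item $\I$ is of atomic type;
\item every order bounded strongly $\eta$-null net in $\I$ is $\eta$-null;
\item every order bounded strongly order null sequence in $\I$ is $\eta$-null.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~(3) is a special case of part~(2), and it implies part~(1) by Proposition~\ref{prop:rademacher}.

Suppose that part~(1) holds. Let $(S_\alpha)$ be strongly $\eta$-null, with $\abs{S_\alpha}\le T$ for all $\alpha$. Take a lattice homomorphism $H$ and $x\in E^+$, and set $A\coloneqq\Pi_HT$ and $B\coloneqq T-A$. For $0\le z\le x$, we have
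\[
\abs{(\Pi_HS_\alpha)x}\le\abs{(\Pi_HS_\alpha)z}+A(x-z)\le\abs{S_\alpha z}+Bz+A(x-z).
\]
For a non-empty finite subset $\Phi$ of $[0,x]$, it follows that
\[
\abs{(\Pi_HS_\alpha)x}\le\sum_{z\in\Phi}\abs{S_\alpha z}+y_\Phi,\qquad\text{where }y_\Phi\coloneqq\bigwedge_{z\in\Phi}\bigl(Bz+A(x-z)\bigr).
\]
By the Riesz--Kantorovich formula, $y_\Phi\downarrow(A\wedge B)x=0$. Lemma~\ref{lem:eta}(1) shows that $((\Pi_HS_\alpha)x)$ is $\eta$-null.

If $0<H\le\abs S$ and $Hx\ne0$, then $\abs{(\Pi_HS)x}\ge Hx>0$ by \eqref{eq:modulus}. Thus the order continuous lattice homomorphisms $S\mapsto(\Pi_HS)x$ separate the points of $\I$, and Lemma~\ref{lem:eta}(2) yields part~(2).
\end{proof}

\section{Comparing uniform and strong unbounded convergence structures}\label{sec:uo}

\noindent We start with the implication from strong to uniform convergence. To find the obstruction to it, we need to interpolate an operator at finitely many points by elements of a given ideal. This takes two preparatory results. For $\pi\in\Z(F)^n$ and $v\in F^n$, we write $\pi\cdot v\coloneqq\sum_i\pi_iv_i$.

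\begin{lemma}\label{lem:linear}
Let $M$ be a $\Z(F)$-submodule of $F^n$, and let $v\in F^n$. Suppose that $\pi\cdot v=0$ for every $\pi\in\Z(F)^n$ with $\pi\cdot M=\{0\}$. Then $\{Q\in\BB:Qv\in M\}$ is upward directed and has supremum $I$.
\end{lemma}

\begin{proof}
The set is directed because $Q_1\vee Q_2=Q_1+(I-Q_1)Q_2$. We show by induction on $n$ that each non-zero $P\in\BB$ dominates a non-zero element of it. The case $n=0$ is trivial.

Suppose that $Pm_n=0$ for all $m\in M$. Then $Pv_n=0$. The induction hypothesis, applied to the first $n-1$ coordinates, gives $0\ne Q\le P$ and $m\in M$ with $Qv_i=m_i$ for $i<n$. Hence $Qv=Qm\in M$.

Otherwise, take $m\in M$ with $Pm_n\ne0$. After decreasing $P$, we may suppose by (Z2) that $0\neq P\le[m_n]$ and that $Pm_i=\sigma_im_n$ for $i<n$, with $\sigma_i\in P\Z(F)$. Define $L\colon F^n\to F^{n-1}$ by $(Lw)_i\coloneqq Pw_i-\sigma_iw_n$. The induction hypothesis applies to $L(M)$ and $Lv$, and gives $0\ne Q\le P$ and $m'\in M$ with $QLv=Lm'$. Then $w\coloneqq v-m'$ satisfies $Qw_i=\sigma_iQw_n$ for $i<n$. Decreasing $Q$ by (Z2), we may suppose that $Qw_n=\rho m_n$ with $\rho\in Q\Z(F)$. Now $Qw_i=\rho\sigma_im_n=\rho m_i$ for $i<n$, so $Qv=Qm'+\rho m\in M$.
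\end{proof}

For an ideal $\J$ of $\Lob(E,F)$ and $x\in E^+$, we set $\J x\coloneqq\{Sx:S\in\J\}$. By (Z1), this is an ideal of $F$.

\begin{lemma}\label{lem:interpolation}
Let $\J$ be an ideal of $\Lob(E,F)$, and let $T$ be a positive operator with $[Tx]\le[\J x]$ for all $x\in E^+$. Let $\Phi$ be a finite subset of $E$. Then the $Q\in\BB$ for which $QT$ agrees on $\Phi$ with an element of $\J$ form an upward directed set with supremum $I$.
\end{lemma}

\begin{proof}
Write $\Phi=\{x_1,\dots,x_n\}$ and $e\coloneqq\sum_i\abs{x_i}$. Let $\pi\in\Z(F)^n$ be such that $\sum_i\pi_iSx_i=0$ for all $S\in\J$. By Lemma~\ref{lem:linear}, it suffices to show that $\sum_i\pi_iTx_i=0$.

Let $\varepsilon>0$. Freudenthal's spectral theorem in $\Z(F)$ gives a finite partition of $I$ in $\BB$ such that, for each member $Q$, there are $c_1,\dots,c_n\in\RR$ with $\abs{Q\pi_i-c_iQ}\le\varepsilon Q$. Fix a member $Q$, and set $w\coloneqq\sum_ic_ix_i$, $v\coloneqq w-\varepsilon e$, and $z\coloneqq v^+$. For every positive operator $S$, we have
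\begin{equation}\label{eq:approx}
Q\Bigl|Sw-\sum_i\pi_iSx_i\Bigr|\le\varepsilon QSe.
\end{equation}
Hence $QSv\le0$ for all $S\in\J^+$. We apply this to $S_z$. Since $S_zv=Sz$ by (C1), we obtain $QSz=0$ for all $S\in\J^+$. The hypothesis now gives $QTz=0$, so $QTw\le\varepsilon QTe$. Using \eqref{eq:approx} for $T$ and summing over $Q$, we conclude that $\sum_i\pi_iTx_i\le2\varepsilon Te$. As $\varepsilon$ is arbitrary, and as $\pi$ can be replaced with $-\pi$, the sum is zero.
\end{proof}

\begin{theorem}\label{thm:discrete}
For an ideal $\I$ of $\Lob(E,F)$, the following are equivalent:
\begin{enumerate}
\item $\I$ is of discrete type;
\item every strongly $\eta$-null net in $\I$ is $\eta$-null;
\item every strongly order null net in $\I$ is $\eta$-null.
\end{enumerate}
In that case, $\I$ is of atomic type.
\end{theorem}

\begin{proof}
Part~(1) implies part~(2) by Lemma~\ref{lem:eta}(2), and part~(3) is a special case of part~(2).

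Suppose that part~(3) holds. By Theorem~\ref{thm:atomic}, $\I$ is of atomic type. Take a non-zero $T\in\I$ and a lattice homomorphism $H$ with $0<H\le\abs T$. Set $\J\coloneqq\I\cap\{H\}^{\mathrm d}$.

Assume that $[Hx]\le[\J x]$ for all $x\in E^+$. Let $\Phi\subseteq E$ be finite. If $QH$ agrees on $\Phi$ with $S\in\J$, then $QH-S\in V(\Phi,0)$, and $\abs{QH-S}\ge QH$ by disjointness. By Lemma~\ref{lem:interpolation}, these operators $QH$ increase to $H$. The net running through the $V(\Phi,0)$ is $\eta$-null by part~(3), so Lemma~\ref{lem:eta}(3) gives $H=0$, a contradiction.

Hence $P\coloneqq[Hx](I-[\J x])\ne0$ for some $x\in E^+$. Then $\ev_{P,x}(S)=P(\Pi_HS)x$ for all $S\in\I$. Thus $\ev_{P,x}$ is a lattice homomorphism, and $\abs{\ev_{P,x}(T)}\ge PHx>0$.
\end{proof}

We turn to the implication from uniform to strong convergence.

\begin{theorem}\label{thm:lf}
For an ideal $\I$ of $\Lob(E,F)$, the following are equivalent:
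\begin{enumerate}
\item $\I$ is of locally finite type;
\item every $\eta$-null net in $\I$ is strongly $\eta$-null;
\item every uo-null net in $\I$ is strongly $\eta$-null;
\item for all $x\in E^+$ and $0\ne P\in\BB$, there are $0\ne Q\le P$ in $\BB$ and finitely many mutually disjoint lattice homomorphisms $H_1,\dots,H_n\in\I$ such that $QSx=0$ for all $S\in\I\cap\{H_1,\dots,H_n\}^{\mathrm d}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that part~(1) holds. Let $(S_\alpha)$ be $\eta$-null, and let $x\in E^+$. If $\ev_{Q,x}$ is a finite sum of lattice homomorphisms, then these are order continuous, since $\ev_{Q,x}$ dominates them. Hence $(QS_\alpha x)$ is $\eta$-null by Lemma~\ref{lem:eta}(2). Such projections $Q$ separate the points of $F$, so the same lemma shows that $(S_\alpha x)$ is $\eta$-null. This proves part~(2), which contains part~(3).

Part~(4) implies part~(1), because it gives $\ev_{Q,x}(S)=\sum_iQ(\Pi_{H_i}S)x$.

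It remains to deduce part~(4) from part~(3). Let $(\J_\beta)$ be a decreasing net of bands in $\I$ with intersection $\{0\}$. We claim that
\begin{equation}\label{eq:supports}
[\J_\beta x]\downarrow0\qquad(x\in E^+).
\end{equation}
The net running through the $\J_\beta$ is uo-null, since the components in $\J_\beta$ of any element of $\I^+$ decrease to zero. Its image under evaluation at $x$ is therefore $\eta$-null, and the tails of this image are the ideals $\J_\beta x$. If $u\in F^+$ is in the range of every $[\J_\beta x]$, then each of the upward directed sets $[0,u]\cap\J_\beta x$ has supremum $u$. Lemma~\ref{lem:eta}(3) gives $u=0$, as claimed.

Next, let $T\in\I^+$ be diffuse, and let $x\in E^+$. By Lemma~\ref{lem:range}, there is a decreasing sequence $(C_n)$ of components of $T_x$ with $C_nx=2^{-n}Tx$. Its infimum is zero by (C2). Hence the bands in $\I$ generated by the components $C_n$ have intersection $\{0\}$. As $[C_nx]=[Tx]$ for all $n$, \eqref{eq:supports} shows that $Tx=0$. We conclude that $\I$ is of atomic type.

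Consequently, the bands $\I\cap\{H_1,\dots,H_n\}^{\mathrm d}$, indexed by the finite sets of lattice homomorphisms in $\I$, have intersection $\{0\}$. Given $x$ and $P$, \eqref{eq:supports} provides one of these bands $\J$ with $Q\coloneqq P(I-[\J x])\ne0$. Replacing each $H_i$ with its component in $\{H_1,\dots,H_{i-1}\}^{\mathrm d}$ makes the $H_i$ disjoint and does not change $\J$.
\end{proof}

The two implications that we have now characterised are not independent.

\begin{corollary}\label{cor:lf}
An ideal of locally finite type is of discrete type. Consequently, uniform and strong $\eta$-convergence coincide on $\I$ if and only if $\I$ is of locally finite type. This is the case for every band that is generated by finitely many lattice homomorphisms.
\end{corollary}

\begin{proof}
Let $H$ and $G$ be disjoint lattice homomorphisms, let $z\in E^+$, and let $0\ne R\le[Hz]$ in $\BB$. We claim that there are $z'\in[0,z]$ and $0\ne R'\le R[Hz']$ with $R'Gz'=0$. If $R(I-[Gz])\ne0$, we take this for $R'$, with $z'=z$. Otherwise, $u\coloneqq R(Hz\wedge Gz)>0$. Since $(H\wedge G)z=0$, there is a $w\in[0,z]$ such that
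\[
d\coloneqq\bigl(u-2H(z-w)-2Gw\bigr)^+>0.
\]
Set $z'\coloneqq(2w-z)^+$ and $R'\coloneqq[d]$. Then $Hz'=(Hz-2H(z-w))^+\ge d$, whereas $Gz'=(2Gw-Gz)^+$ is disjoint from $(Gz-2Gw)^+\ge d$. This proves the claim.

Let $\I$ be of locally finite type, and take $0<T\in\I$ and $x\in E^+$ with $Tx\ne0$. Apply Theorem~\ref{thm:lf}(4) with $P=[Tx]$. After renumbering, the lattice homomorphism $H\coloneqq\Pi_{H_1}T$ satisfies $QHx\ne0$. Starting from $x$ and $Q[Hx]$, we apply the claim to $G=H_2,\dots,H_n$ in turn. This gives $z\in[0,x]$ and $0\ne R\le Q[Hz]$ with $RH_iz=0$ for $i\ge2$. Then $\ev_{R,z}$ vanishes on $\I\cap\{H_1\}^{\mathrm d}$. Hence it is the lattice homomorphism $S\mapsto R(\Pi_{H_1}S)z$, and its value at $T$ is $RHz\ne0$. Thus $\I$ is of discrete type.

The other statements follow from Theorems~\ref{thm:discrete} and~\ref{thm:lf}.
\end{proof}

\section{Comparing uniform and strong order convergence}\label{sec:order}

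\noindent An order null net has an order bounded tail. The main issue in this section is, therefore, when a strongly order null net must have one. We need two preparatory results.

\begin{lemma}\label{lem:finite}
If a finite subset $\Phi$ of $E$ separates the points of $\I$, then $\I$ is of locally finite type.
\end{lemma}

\begin{proof}
Write $\Phi=\{x_1,\dots,x_n\}$, and let $x\in E^+$. We claim that $R\coloneqq[T_0x]\cdots[T_nx]$ is zero whenever $T_0,\dots,T_n\in\I^+$ are mutually disjoint. Suppose that it is not. By (Z1), there are $u\in F^+$ and $\sigma_{ij}\in\Z(F)$ with $T_jx_i=\sigma_{ij}u$. Over a non-zero commutative unital ring, $n$ homogeneous linear equations in $n+1$ unknowns have a non-trivial solution. Hence there are $\pi_0,\dots,\pi_n\in R\Z(F)$, not all zero, with $\sum_j\sigma_{ij}\pi_j=0$ for all $i$. Then $\sum_j\pi_jT_j$ vanishes on $\Phi$, so it is zero. Its terms are disjoint, so $\pi_jT_j=0$ for all $j$. Thus $\pi_j[T_jx]=0$, and $\pi_j=\pi_jR=0$ for all $j$, a contradiction.

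By Lemma~\ref{lem:range}, a diffuse $T$ has $n+1$ disjoint components that all take the value $Tx/(n+1)$ at $x$. The claim therefore shows that $\I$ is of atomic type.

Let $0\ne P\in\BB$. By the claim, there is a largest $k\ge0$ for which there are disjoint lattice homomorphisms $H_1,\dots,H_k\in\I$ with $Q\coloneqq P[H_1x]\cdots[H_kx]\ne0$. Suppose that $S\in\I^+$ is disjoint from these and that $QSx\ne0$. Then $QS_x$ dominates a non-zero lattice homomorphism $H_{k+1}$, and $0\ne[H_{k+1}x]\le Q$ by (C2). This contradicts the choice of $k$. Hence part~(4) of Theorem~\ref{thm:lf} holds.
\end{proof}

Let $\U$ be an ultrafilter in $\BB$. We call $A\subseteq\I$ \emph{$\U$-bounded} if $PA$ is order bounded for some $P\in\U$. A \emph{disc} is a non-empty convex subset $A$ of $\I$ such that $\pi A\subseteq A$ for all $\pi\in\Z(F)$ with $\abs\pi\le I$. The sets $V(\Phi,y)$ are discs, and so are intersections of discs.

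\begin{lemma}\label{lem:exchange}
Let $W\subseteq W_0$ be discs, let $x\in E$, and let $y\in F^+$. Suppose that $W_0\cap V(x,0)$ and $W\cap V(x,y)$ are $\U$-bounded. Then at least one of $W$ and $W_0\cap V(x,y)$ is $\U$-bounded.
\end{lemma}

\begin{proof}
For $S\in W$, set $Q_S\coloneqq[(\abs{Sx}-y)^+]$, and let $R\coloneqq\sup_{S\in W}Q_S$. We have $(I-R)W\subseteq W\cap V(x,y)$. Hence $W$ is $\U$-bounded if $I-R\in\U$.

Suppose that $R\in\U$. Choose $P\in\U$ with $P\le R$, and $U\in\I^+$, such that $P\abs S\le U$ for all $S$ in the two $\U$-bounded sets of the hypothesis. Take $T\in W_0\cap V(x,y)$ and $S\in W$. Since $Q_S\abs{Tx}\le Q_Sy\le\abs{Sx}$, (Z1) gives a $\pi$ with $\abs\pi\le I$ and $\pi Sx=Q_STx$. Then
\[
\pi S\in W\cap V(x,y)\qquad\text{and}\qquad\tfrac12(Q_ST-\pi S)\in W_0\cap V(x,0).
\]
It follows that $PQ_S\abs T\le3U$. Taking the supremum over $S$, we obtain $P\abs T\le3U$.
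\end{proof}

\begin{theorem}\label{thm:fc}
For an ideal $\I$ of $\Lob(E,F)$, the following are equivalent:
\begin{enumerate}
\item $\I$ is finitely controlled;
\item every strongly order null net in $\I$ has an order bounded tail;
\item every strongly order null net in $\I$ is order null.
\end{enumerate}
In that case, a finite subset of $E$ separates the points of $\I$, and $\I$ is of locally finite type.
\end{theorem}

\begin{proof}
Part~(3) implies part~(2) by the definition of order convergence. If part~(2) holds, then one of the subspaces $V(\Phi,0)$ is order bounded, and hence zero. By Lemma~\ref{lem:finite}, $\I$ is of locally finite type. In particular, it is of atomic type, and Theorem~\ref{thm:atomic} gives part~(3).

Suppose that part~(1) holds, and let $(S_\alpha)$ be strongly order null. The $P\in\BB$ for which $(PS_\alpha)$ has an order bounded tail form an ideal of the Boolean algebra $\BB$. For every finite $\Phi$, some $V(\Phi,y)$ contains a tail of $(S_\alpha)$. Hence this ideal meets every ultrafilter, so it contains $I$. This proves part~(2).

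Finally, suppose that part~(1) fails for the ultrafilter $\U$. Call a disc $A$ \emph{large} if, for every finite $\Psi\subseteq E$, there is a $w\in F^+$ such that $A\cap V(\Psi,w)$ is not $\U$-bounded. Thus $\I$ is large. By Zorn's lemma, there is a maximal family $\mathcal F$ of large discs that contains $\I$ and is closed under finite intersections.

We claim that, for every $x\in E$, there is a $y\in F^+$ with $V(x,y)\in\mathcal F$. Suppose that this fails for $x$. By maximality, for each $y\in F^+$ there are $A_y\in\mathcal F$ and a finite set $\Psi_y\subseteq E$ such that
\begin{equation}\label{eq:small}
A_y\cap V(x,y)\cap V(\Psi_y,w)\text{ is $\U$-bounded for all }w\in F^+.
\end{equation}
In particular, we have $A_0$ and $\Psi_0$. Since $A_0$ is large, we can fix $y$ such that $A_0\cap V(\Psi_0\cup\{x\},y)$ is not $\U$-bounded. Since $A_0\cap A_y$ is large, we can then fix $w\ge y$ such that
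\[
W\coloneqq A_0\cap A_y\cap V(\Psi_0\cup\Psi_y,w)
\]
is not $\U$-bounded. Set $W_0\coloneqq A_0\cap V(\Psi_0,w)$, so that $W\subseteq W_0$. By \eqref{eq:small}, $W_0\cap V(x,0)$ and $W\cap V(x,y)$ are $\U$-bounded. On the other hand, $W$ is not $\U$-bounded, and neither is $W_0\cap V(x,y)$, because it contains $A_0\cap V(\Psi_0\cup\{x\},y)$. This contradicts Lemma~\ref{lem:exchange}, and proves the claim.

The sets $n^{-1}A$, for $n\ge1$ and $A\in\mathcal F$, are directed downwards. By the claim, the net running through them is strongly order null. None of its tails is order bounded, since the members of $\mathcal F$ are large. Hence part~(2) fails.
\end{proof}

\section{Orthomorphisms and order continuous operators}\label{sec:appl}

\noindent Before applying the results, we show that the four classes of ideals are distinct.

\begin{example}
Take $E=\mathrm C_{\mathrm c}(\RR)$ and $F=\RR$. For $A\subseteq\RR$, let $\I_A$ be the linear span of the point evaluations at the points of $A$. This is an ideal of atomic type. For $x\in E^+$, the map $\ev_{I,x}$ is a sum of $n$ lattice homomorphisms on $\I_A$ precisely when $x$ is non-zero at no more than $n$ points of $A$. Thus $\I_A$ is of discrete type if and only if $A$ is a discrete subspace, and of locally finite type if and only if $A$ is a locally finite subset of $\RR$. By Theorem~\ref{thm:fc}, it can be finitely controlled only if $A$ is finite. The sets $\mathbb Q$, $\{1/n:n\ge1\}$, and $\NN$ therefore separate the four classes.
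\end{example}

Now let $E=F$ be Dedekind complete. Then $\Orth(E)$ is the band generated by $I$, so it is of locally finite type. An example on $\ell_p(\Gamma)$, with $\Gamma$ uncountable, is used in \cite[Section~9]{DJ1} to show that strong order convergence in $\Orth(E)$ need not imply order convergence. We can say exactly when it does.

\begin{theorem}\label{thm:orth}
For a Dedekind complete vector lattice $E$, the following are equivalent:
\begin{enumerate}
\item uniform and strong order convergence coincide for all nets in $\Orth(E)$;
\item for every ultrafilter $\U$ of band projections on $E$, there is an $x\in E^+$ with $[x]\in\U$ such that, for each $y\in E^+$, we have $Py\in\Orth(E)x$ for some $P\in\U$.
\end{enumerate}
When $E$ is a Banach lattice, these are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item there is no decreasing net $(P_\alpha)$ of non-zero band projections such that $\norm{P_\alpha x}\to0$ for all $x\in E$.
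\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:modulus}, $V(\Phi,y)=V(x,y)$ for $x=\sup_{z\in\Phi}\abs z$. Take $x,y\in E^+$ and $P\in\BB$. In view of Theorem~\ref{thm:fc}, the parts~(1) and~(2) are equivalent once we show that $PV(x,y)$ is order bounded if and only if $P\le[x]$ and $Py\in\Orth(E)x$.

Suppose that $T\in\Orth(E)$ is an upper bound of $PV(x,y)$. Since $V(x,y)$ contains all multiples of $I-[x]$, we have $P\le[x]$. By (Z1), each $y\wedge nx$ is the value at $x$ of an element of $V(x,y)$. Hence $Tx\ge\sup_nP(y\wedge nx)=Py$, and (Z1) gives $Py\in\Orth(E)x$. Conversely, suppose that $P\le[x]$ and $Py=Tx$ with $T\in\Orth(E)$. For $S\in V(x,y)$, the orthomorphism $(P\abs S-\abs T)^+$ vanishes at $x$, and hence on $PE$. It also vanishes on $(I-P)E$, as it is dominated by $P\abs S=\abs SP$. Thus $P\abs S\le\abs T$.

Let $E$ be a Banach lattice. Every decreasing net of non-zero band projections is contained in an ultrafilter. Part~(3) therefore says that, for each $\U$, there is an $x\in E^+$ with $c\coloneqq\inf_{P\in\U}\norm{Px}>0$. We show that $c>0$ if and only if $x$ is as in part~(2).

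Suppose that $c>0$. Then $[x]\in\U$. Given $y\in E^+$, take $n>\norm y/c$ and set $Q\coloneqq[(y-nx)^+]$. Since $nQx\le y$, we have $Q\notin\U$. Hence $P\coloneqq I-Q\in\U$. As $Py\le nx$, (Z1) shows that $Py\in\Orth(E)x$.

Suppose that $x$ is as in part~(2), but that $c=0$. Choose a decreasing sequence $(P_n)$ in $\U$ with $\norm{P_nx}\le2^{-n}$, and set $y\coloneqq\sum_nP_nx$. For a Banach lattice, $\Orth(E)=\Z(E)$; see \cite[Corollary~4.2]{W2}. Hence $Py\le\lambda x$ for some $P\in\U$ and $\lambda\ge0$. Since $y\ge nP_nx$, it follows that $PP_nx=0$ for $n>\lambda$. This is impossible, because $PP_n[x]\in\U$.
\end{proof}

Thus the implication fails on every infinite dimensional Banach lattice with an order continuous norm. It holds when $E$ has a strong order unit, and when $E$ is a unital $f$-algebra. In both of these cases, a single $x$ serves for all ultrafilters. The next example shows that $x$ must be allowed to depend on $\U$, even for Banach lattices.

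\begin{example}
There is a \emph{Dedekind complete Banach lattice $E$ without a strong order unit such that uniform and strong order convergence coincide on $\Orth(E)$}.

Fix a free ultrafilter $\mathcal V$ on $\NN$. Let $E$ be the ideal of all $x\in\ell_\infty(\NN\times\NN)$ for which
\[
\norm x\coloneqq\max\Bigl\{\norm x_\infty,\ \sup_k\,k\lim_{j\to\mathcal V}\abs{x(k,j)}\Bigr\}
\]
is finite. It is an $\ell_\infty$-sum of renormed copies of $\ell_\infty$, and hence a Banach lattice. For $e\in E^+$, we can choose $j_k$ such that $e(k,j_k)\to0$. The characteristic function of $\{(k,j_k):k\ge1\}$ is in $E$, and no multiple of $e$ dominates it. Thus $E$ has no strong order unit.

A decreasing net of non-zero band projections is given by a decreasing net $(A_\alpha)$ of non-empty subsets of $\NN\times\NN$. If, for some $\alpha_0$, none of the sections $\{j:(k,j)\in A_{\alpha_0}\}$ is in $\mathcal V$, take $x\coloneqq\chi_{A_{\alpha_0}}$. Otherwise, take $x(k,j)\coloneqq1/k$. In both cases, $x\in E$ and $\norm{\chi_{A_\alpha}x}\ge1$ for all $\alpha$. Hence part~(3) of Theorem~\ref{thm:orth} holds.
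\end{example}

The counterexamples in \cite[Section~5]{DJ1} consist of order continuous operators. For the band $\Loc(E,F)$ of such operators, our conditions depend only on $E$, provided that $E$ has enough order continuous functionals.

\begin{corollary}
Suppose that $F\ne\{0\}$ and that $\Eoc\coloneqq\Loc(E,\RR)$ separates the points of $E$. Then $\Loc(E,F)$ is
\begin{enumerate}
\item of atomic type, or equivalently of discrete type, if and only if $E$ is atomic;
\item of locally finite type if and only if $E$ is the linear span of its atoms;
\item finitely controlled if and only if $E$ is finite dimensional.
\end{enumerate}
\end{corollary}

\begin{proof}
For an atom $a$, the Riesz--Kantorovich formula shows that $\ev_{I,a}$ is a lattice homomorphism. If $E$ is atomic, these maps separate the points of $\Loc(E,F)$. If the atoms span $E$, every $\ev_{I,x}$ is a finite sum of such maps. If $\Phi$ is a finite basis of $E$ consisting of atoms, every $V(\Phi,y)$ is order bounded. Hence the conditions are sufficient.

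For their necessity, fix $0<y\in F$. The map $\varphi\mapsto\varphi\otimes y$ embeds $\Eoc$ as a regular vector sublattice of $\Loc(E,F)$. By Theorems~\ref{thm:atomic} and~\ref{thm:lf}, $\Eoc$ is therefore of atomic or of locally finite type when $\Loc(E,F)$ is. The kernel of a non-zero lattice homomorphism in $\Eoc$ is a band of codimension one, so this homomorphism is the coordinate functional of an atom. If $x>0$ is disjoint from all atoms, and $0\le\varphi\in\Eoc$ has $\varphi(x)>0$, then (C2) shows that $\varphi_x$ is diffuse. This proves part~(1).

In the locally finite case, $E$ is thus atomic, and Theorem~\ref{thm:lf}(4) shows that each $x\in E^+$ has only finitely many non-zero coordinates. In the finitely controlled case, a finite subset of $E$ separates the points of $\Eoc$. Then $\Eoc$ is finite dimensional, and so is $E$.
\end{proof}

Finally, $\Orth(E)$ is a vector lattice for every vector lattice $E$, so one may ask whether Dedekind completeness can be omitted from the results on orthomorphisms. It cannot.

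\begin{example}
There is a \emph{vector lattice $E$ such that, for order bounded sequences in $\Orth(E)$, neither of uniform and strong order convergence implies the other}. The same is then true for uo-convergence.

Call the components of the complement of the Cantor set in $[0,1]$ \emph{gaps}. Let $E$ consist of the $f\in\mathrm C[0,1]$ that are piecewise affine, with finitely many pieces, on each gap. Let $T\in\Orth(E)$, and set $g\coloneqq T1$. As $1$ is a strong order unit, $\abs T\le\lambda I$ for some $\lambda$. Applying this to $f-f(s)1$, we see that $(Tf)(s)=g(s)f(s)$ for all $f$ and $s$. Both $g$ and $s\mapsto sg(s)$ are in $E$, so $g$ is constant on each gap. Conversely, every continuous function that is constant on each gap multiplies $E$ into itself. Hence $\Orth(E)$ is isomorphic to $\mathrm C[0,1]$, where $h$ acts as multiplication by $h\circ c$ and $c$ is the Cantor function.

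The functions $h_n(s)\coloneqq(1-n\abs{s-\frac12})^+$ decrease to zero in $\mathrm C[0,1]$. They are not strongly order null, since $h_n\circ c=1$ on $[\frac13,\frac23]$.

For the other direction, let $d_1,d_2,\dots$ enumerate the dyadic rationals in $(0,1)$, and set $k_n(s)\coloneqq1\wedge n^2\min_{i\le n}\abs{s-d_i}$. On any given gap, $k_n\circ c$ is eventually zero. Hence $k_n\circ c\le1-u$ eventually, whenever $u\in E$ satisfies $0\le u\le1$ and vanishes outside finitely many gaps. These functions $1-u$ decrease to zero in $E$, so $(k_n)$ is strongly order null. However, $k_n=1$ outside a set of measure at most $2/n$. Every continuous upper bound of a tail of $(k_n)$ therefore dominates $1$, and $(k_n)$ is not order null in $\mathrm C[0,1]$.
\end{example}

\end{document}
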